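\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ho}{\mathcal{H}^1}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\gb}{\overline{\gamma}}

\title[A Scalar Equation for Interfacial Waves]{Global Bifurcation of Periodic Interfacial Gravity-Capillary Waves from a Scalar Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global bifurcation theorem of Ambrose, Strauss and Wright for periodic traveling waves on a two-dimensional vortex sheet with surface tension. The densities, the gravity and the mean shear are arbitrary, and the waves may overturn. The Riemann maps of the two fluid regions eliminate the vortex sheet strength and leave one equation, of the form ``identity plus compact,'' for the tangent angle. A single kernel estimate yields the linearization and also bounds the speed on any connected set of waves that is otherwise bounded. Consequently the alternative of unbounded speed, which the original theorem retains for equal densities and zero shear, is never needed.
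\end{abstract}

\maketitle

\section{Introduction}

Two incompressible, irrotational, infinitely deep fluids fill the plane and meet along a free interface of horizontal period $M>0$. The lower one has constant density $\rho_1\ge0$ and the upper one has constant density $\rho_2\ge 0$, with $\rho_1+\rho_2>0$. They are acted on by surface tension $\tau>0$ and by gravity $g\in\R$. The tangential velocity may jump across the interface, which is therefore a vortex sheet. Its mean strength $\gb$ is prescribed, so that the circulation per period is $2\pi\gb$.

Akers, Ambrose and Wright \cite{AAW} constructed small traveling waves for equal densities. Ambrose, Strauss and Wright \cite{ASW} then gave a global bifurcation theorem for all values of the parameters. Our purpose is to prove that theorem more simply, in the following slightly stronger form.

\begin{theorem}\label{main}{\bf (Main Theorem)}
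Let $\tau,M>0$, let $\gb,g\in\R$, and let $\rho_1,\rho_2\ge0$ with $\rho_1+\rho_2>0$. There is a countably infinite family of connected sets of smooth, non-trivial, symmetric, $M$-periodic traveling waves, each bifurcating from a flat equilibrium. For every set $\CC$ in the family, one or more of the following holds:
\begin{enumerate}[(a)]
\item the length of one period of the interface is unbounded on $\CC$;
\item the curvature of the interface is unbounded on $\CC$;
\item the jump in tangential velocity, or its derivative, is unbounded on $\CC$;
\item the closure of $\CC$ contains a wave whose interface intersects itself;
\item along some sequence in $\CC$ the interfaces converge to a flat line, while the speeds have two different finite subsequential limits.
\end{enumerate}
\end{theorem}

The statement in \cite{ASW} names no norms, so we specify ours. In (b) and (c) we obtain unboundedness in $L^2$, and hence in $L^\infty$. As in \cite{ASW}, the wave in (d) is a limit of waves in $\CC$. The speeds converge, and the tangent angles and vortex sheet strengths converge uniformly and weakly in the Sobolev space $\Ho$; we do not assert strong convergence in $\Ho$.

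When $\gb=0$ and $\rho_1=\rho_2$, the theorem of \cite{ASW} allows a sixth outcome, (f), that the speed is unbounded. Theorem \ref{main} removes it. For the other parameter values we also need a new argument against (f). The one in the arXiv version of \cite{ASW} integrates the dynamic boundary condition along an arbitrary bounded sequence of solutions with diverging speeds, and does not account for the constant of integration. Such sequences do exist, because small waves bifurcate at arbitrarily large speeds. We use connectedness instead, and show that a bounded set of waves must avoid the speeds that lie between consecutive large bifurcation values.

The proof in \cite{ASW} treats the tangent angle and the vortex sheet strength as a coupled pair of unknowns. It requires a renormalized curve, smoothing estimates for the Birkhoff-Rott integral, the substitution of one equation into the other, and the linearization of the resulting system. None of these steps is needed here. In the moving frame the interface is a streamline of both fluids, so its shape determines each flow up to a known constant factor. Only Bernoulli's law remains, and it is a scalar equation whose linearization is diagonal in the sine basis. Besides Rabinowitz' theorem and a fact about continua, we quote three textbook results of function theory. The price is that the method is confined to two dimensions.

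Several of the ingredients are borrowed. The description of the interface by its tangent angle and normalized arclength is that of \cite{HLS,AAW,ASW}. Gaining compactness by inverting the curvature is the idea of \cite{Matioc,ASW}. The conformal description of steady waves goes back to Levi-Civita \cite{LC} and, for two fluids, to Kotchine \cite{Ko}; see also \cite{OS}. For a single fluid with surface tension, conformal maps are used for global bifurcation by de Boeck \cite{dB} and by Wahl\'en and Weber \cite{WW}. Lemma \ref{cont} is a continuity statement of Warschawski's type \cite{Wa}, proved with a classical device of Zygmund \cite{Zy}. Lemma \ref{flat} is a standard kind of comparison with the Hilbert kernel, as in \cite{A}. The first step of Proposition \ref{wall} is a quantitative form of the familiar comparison of a flow with a uniform stream at a crest.

To our knowledge, the argument of \cite{ASW} has so far been the only approach to its theorem. It was extended to hydroelastic waves in \cite{AAS}, and the global branches were computed in \cite{AAPW}. Recent global results in other settings include \cite{HTW}, on three-dimensional gravity-capillary waves, and \cite{FMW}, on two-layer gravity waves without stagnation.

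Section 2 states the equations of motion, and Section 3 reduces them to a scalar equation. Section 4 contains the two estimates that we need and puts the equation in the form ``identity plus compact.'' In Section 5 we apply the global bifurcation theorem, exclude large speeds, and prove Theorem \ref{main}.

\section{The Equations of Motion}

We identify $\R^2$ with $\C$ and work in the frame that moves with the wave speed $c$. Multiplying lengths by $2\pi/M$ and leaving velocities unchanged replaces $(\tau,g,\gb)$ by $(2\pi\tau/M,\,Mg/2\pi,\,2\pi\gb/M)$. We may therefore take $M=2\pi$. The interface $S$ is a simple curve $z(\alpha)=x(\alpha)+iy(\alpha)$ with
\[
z(\alpha+2\pi)=z(\alpha)+2\pi,\qquad z'=\sigma e^{i\theta},
\]
where $\sigma>0$ is constant. One period has length $2\pi\sigma$, and the curvature is $\theta'/\sigma$. The regions below and above $S$ are $\Omega_-$ and $\Omega_+$. Put
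\[
r_-=\frac{\rho_1}{\rho_1+\rho_2},\quad r_+=\frac{\rho_2}{\rho_1+\rho_2},\quad A=r_--r_+,\quad G=2Ag,\quad b_\pm=c\pm\frac{\gb}{2}.
\]

A \emph{traveling wave} consists of such a curve and periodic velocity fields $u_\pm$ in $\Omega_\pm$, smooth up to $S$, whose complex conjugates $u_\pm^*$ are holomorphic. The fields must satisfy
\begin{equation}\label{kin}
u_\pm=v_\pm e^{i\theta}\ \text{ on $S$ with $v_\pm$ real},\qquad u_\pm\to-b_\pm\ \text{ as } y\to\pm\infty,
\end{equation}
together with the Bernoulli and Laplace-Young laws,
\begin{equation}\label{bern}
\tau\theta'/\sigma=r_-v_-^2-r_+v_+^2+Gy+\text{constant}.
\end{equation}
Here $\tau$ is normalized as in \cite{ASW}; the physical coefficient is $(\rho_1+\rho_2)\tau/2$. The jump in tangential velocity is $j=v_--v_+$, and the vortex sheet strength is $\gamma=\sigma j$. A wave is \emph{symmetric} if $\theta$ is odd and $\gamma$ is even, and \emph{non-trivial} if $\theta\not\equiv0$.

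\begin{remark}
These are traveling waves in the vortex sheet formulation of \cite{A,ASW}. Indeed, by the Plemelj formulas and Liouville's theorem, \eqref{kin} implies that $\gamma$ has mean $\gb$ and that
\[
u_\pm^*(w)+c=\frac1{4\pi i}\int_0^{2\pi}\gamma(\beta)\cot\frac{w-z(\beta)}2\,d\beta .
\]
The Birkhoff-Rott velocity is thus $c+v_0e^{i\theta}$, where $v_0=(v_-+v_+)/2$. Its normal component is $-c\sin\theta$, which is the kinematic equation. Since $r_-v_-^2-r_+v_+^2=v_0j+A(v_0^2+j^2/4)$, the derivative of \eqref{bern} is the steady form of the evolution equation for $\gamma$.
\end{remark}

\section{Periodic traveling waves}

Function spaces consist of $2\pi$-periodic functions, and a bar denotes the mean over a period. We write $\|\cdot\|$ for the $L^2$ norm and $|\cdot|_*$ for the norm of the H\"older space $C^{1/4}$. The Hilbert transform $H$ annihilates constants and sends $\cos n\alpha$ to $\sin n\alpha$ and $\sin n\alpha$ to $-\cos n\alpha$. The operator $\Lambda=H\partial$ multiplies the $n$th harmonic by $n$, so $\|\Lambda\theta\|=\|\theta'\|$.

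We use three classical facts. The Riemann map $\phi$ of a Jordan curve surrounding $0$ is the conformal map of the unit disk onto its interior with $\phi(0)=0$ and $\phi'(0)>0$.
\begin{enumerate}[(F1)]
\item (Kellogg, Warschawski; \cite[Theorems 3.5 and 3.6]{P}.) If the curve is of class $C^{n,1/4}$ with $n\ge1$, then $\phi$ is $C^{n,1/4}$ on the closed disk and $\phi'$ has no zeros there.
\item (Rad\'o; \cite[Theorem 2.11]{P}.) If parameterized Jordan curves converge uniformly to a parameterized Jordan curve, all surrounding $0$, then the Riemann maps converge uniformly on the closed disk.
\item (Privalov; \cite[Chapter III, \S13]{Zy}.) $H$ is bounded on $C^{1/4}$.
\end{enumerate}

Let $X$ be the space of real odd functions in $\Ho$, with norm $\|\theta'\|$. It embeds boundedly in $C^{1/2}$ and compactly in $C^{1/4}$. For $\theta\in X$ with $\overline{\cos\theta}>0$, set
\[
\sigma=1/\,\overline{\cos\theta}\ \ge1,\qquad z(\alpha)=\sigma\int_0^\alpha e^{i\theta(\beta)}\,d\beta .
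\]
Oddness gives $\overline{\sin\theta}=0$, so the condition $z(\alpha+2\pi)=z(\alpha)+2\pi$ holds automatically. Define
\[
\U=\{\theta\in X:\ \overline{\cos\theta}>0\ \text{and $z$ is injective}\}.
\]
This set is open, because embeddings of a circle in the cylinder $\C/2\pi\Z$ are stable under $C^1$ perturbations.

Fix $\theta\in\U$. The map $e^{\pm i(\cdot)}$ takes $S$ to a Jordan curve, and takes $\Omega_\pm$ onto the interior of that curve minus the origin. Let $\phi_\pm$ be the Riemann map of the curve, and put
\[
f_\pm(\zeta)=\zeta\mp i\log\frac{\phi_\pm(w)}{w},\qquad w=e^{\pm i\zeta},
\]
with the logarithm real at $w=0$. Then $f_\pm$ maps the half-plane $\pm\operatorname{Im}\zeta>0$ conformally onto $\Omega_\pm$. By (F1), both $f_\pm-\zeta$ and $\log f_\pm'$ are holomorphic functions of $w$ in the disk and are continuous on its closure. The second of them vanishes at $w=0$.

On the real axis $f_\pm=z\circ s_\pm$, where $s_\pm$ is an increasing $C^1$ diffeomorphism that commutes with translation by $2\pi$. Define
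\[
t_\pm=s_\pm^{-1},\qquad \vartheta_\pm=\theta\circ s_\pm,\qquad q_\pm=1/|f_\pm'\circ t_\pm| .
\]
We have $f_\pm'=\sigma s_\pm'e^{i\vartheta_\pm}$. Since the real and imaginary parts of $\log f_\pm'$ are conjugate functions with mean zero,
\begin{equation}\label{q}
\log(\sigma s_\pm')=\mp H\vartheta_\pm,\qquad t_\pm'=\sigma q_\pm,\qquad \log q_\pm=\pm(H\vartheta_\pm)\circ t_\pm .
\end{equation}
In particular $q_\pm\in\Ho$. Equivalently, $q_\pm=|\nabla\psi_\pm|\circ z$, where $\psi_\pm=\operatorname{Im}f_\pm^{-1}$ is the unique harmonic function in $\Omega_\pm$ that vanishes on $S$ and differs from $y$ by a bounded function. By this uniqueness, $q_\pm$ is even, it has period $2\pi/k$ whenever $\theta$ does, and $q_\pm=1$ when $\theta=0$.

\begin{proposition}\label{scalar}{\bf (Traveling wave equation, scalar version)}
Suppose that $(\theta,c)\in\U\times\R$ satisfies
\begin{equation}\label{eq}
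\tau\theta''=\Phi(\theta,c):=\sigma\big(r_-b_-^2q_-^2-r_+b_+^2q_+^2\big)'+G\sigma^2\sin\theta .
\end{equation}
Then $z$ is the interface of a smooth symmetric traveling wave of speed $c$, and
\begin{equation}\label{jump}
j=b_+q_+-b_-q_- .
\end{equation}
\end{proposition}

\begin{proof}
Take $u_\pm^*=-b_\pm(f_\pm^{-1})'$. Then \eqref{kin} holds with $v_\pm=-b_\pm q_\pm$, which gives \eqref{jump}. Integrating \eqref{eq} gives \eqref{bern}. If $\theta\in C^{n,1/4}$ for some $n\ge0$, then $q_\pm\in C^{n,1/4}$ by (F1), and so $\theta\in C^{n+1,1/4}$ by \eqref{bern}. Hence $\theta$ is smooth, and by (F1) so are the velocities.
\end{proof}

\section{Reformulation as ``identity plus compact''}

\subsection{Mapping properties}
We omit the subscript $\pm$ in the next two proofs.

\begin{lemma}\label{cont}
If $\theta_n,\theta\in\U$ and $\theta_n\wto\theta$ weakly in $X$, then $q_\pm[\theta_n]\wto q_\pm[\theta]$ weakly in $\Ho$. The same holds with strong convergence in both places.
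\end{lemma}

\begin{proof}
The curves converge in $C^1$, so (F2) gives $f_n\to f$ uniformly. Hence $s_n\to s$ and $\vartheta_n\to\vartheta$ uniformly. The function $(f_n'/f')^2$ is holomorphic in $w$ and equals $1$ at $w=0$. Taking real parts in the mean value property, we get
\[
\frac1{2\pi}\int_0^{2\pi}|f_n'/f'|^2\cos2(\vartheta_n-\vartheta)\,dt=1 .
\]
The cosine tends uniformly to $1$, so $s_n'=|f_n'|/\sigma_n$ is bounded in $L^2$. Thus the $s_n$, like the $\theta_n$, are uniformly H\"older continuous with exponent $1/2$, and $\vartheta_n$ is bounded in $C^{1/4}$. By (F3) and \eqref{q}, $\log s_n'$ is uniformly bounded.

It follows that $\vartheta_n$ is bounded in $\Ho$. So $\vartheta_n\wto\vartheta$ in $\Ho$, and $H\vartheta_n\to H\vartheta$ uniformly. By \eqref{q}, $s_n\to s$ and $t_n\to t$ in $C^1$. Composition with a $C^1$-convergent sequence of diffeomorphisms preserves both weak and strong convergence in $\Ho$. The last formula in \eqref{q} now gives both assertions.
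\end{proof}

\begin{lemma}\label{flat}
Let $\theta$ run through a sequence in $\U$ that tends weakly to $0$, so that $|\theta|_*\to0$. Then, from some term on,
\[
|q_\pm-1|_*\le C|\theta|_*,\qquad \|q_\pm'\mp\Lambda\theta\|\le C|\theta|_*\|\theta'\| .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{cont}, $t'=\sigma q\to1$ uniformly. Hence \eqref{q} and (F3) give $|\log q|_*\le C|\theta|_*$, and the first bound follows. Since $\sigma=1+O(|\theta|_*^2)$, we also have
\[
\mu:=|t'-1|_*\le C|\theta|_* .
\]

In the formula $H\vartheta(t)=\frac1\pi\int_0^{2\pi}\log|\sin\frac12(t-\xi)|\,\vartheta'(\xi)\,d\xi$, substitute $\xi=t(\beta)$ and subtract the same formula for $H\theta$. This yields
\begin{equation}\label{kernel}
\pm\log q(\alpha)-H\theta(\alpha)=\frac1\pi\int_0^{2\pi}\log\left|\frac{\sin\frac12(t(\alpha)-t(\beta))}{\sin\frac12(\alpha-\beta)}\right|\theta'(\beta)\,d\beta ,
\end{equation}
where the kernel is continuous and doubly periodic. For $h=\alpha-\beta$ with $0<|h|\le\pi$, write $t(\alpha)-t(\beta)=ah$. As $a$ is an average of $t'$, we have $|a-1|\le\mu$ and $|t'(\alpha)-a|\le\mu|h|^{1/4}$. With $\chi(\xi)=\xi\cot(\xi/2)$, twice the $\alpha$-derivative of the kernel is
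\[
t'(\alpha)\cot\frac{ah}2-\cot\frac h2=(t'(\alpha)-a)\frac{\chi(ah)}{ah}+\frac{\chi(ah)-\chi(h)}h .
\]
Once $\mu\le1/2$ this is $O(\mu|h|^{-3/4})$, because $\chi$ is smooth on $[-3\pi/2,3\pi/2]$. That bound is integrable, so we may differentiate \eqref{kernel} and apply Young's inequality to get
\[
\|(\log q)'\mp\Lambda\theta\|\le C\mu\|\theta'\| .
\]
The second assertion follows from $q'=q\,(\log q)'$ and the first.
\end{proof}

\subsection{Final reformulation}
The function $\Phi(\theta,c)$ is odd and lies in $L^2$. Let $\partial^{-2}$ be the compact operator from odd $L^2$ functions to $X$ that multiplies $\sin n\alpha$ by $-n^{-2}$. Then \eqref{eq} is equivalent to
\[
\theta=\Theta(\theta,c):=\tau^{-1}\partial^{-2}\Phi(\theta,c).
\]
We separate the linear part by writing
\begin{equation}\label{split}
\Phi(\theta,c)=-Q(c)\Lambda\theta+G\theta+R(\theta,c),
\end{equation}
where
\[
Q(c)=2(r_-b_-^2+r_+b_+^2)=2c^2-2A\gb c+\tfrac12\gb^{\,2}\ \ge0 .
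\]

\begin{theorem}\label{compact}{\bf (``Identity plus compact'' formulation)}
\begin{enumerate}[(i)]
\item If $\theta_n\wto\theta$ and $c_n\to c$, with $\theta_n,\theta\in\U$, then $\Theta(\theta_n,c_n)\to\Theta(\theta,c)$ strongly in $X$. In particular $\Theta$ is continuous and locally compact on $\U\times\R$.
\item Along any sequence in $\U\times\R$ with $\theta\wto0$, we eventually have
\begin{equation}\label{rem}
\|R(\theta,c)\|\le C\,(1+Q(c))\,|\theta|_*\|\theta'\|,
\end{equation}
with $C$ independent of $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{cont}, $\Phi(\theta_n,c_n)\wto\Phi(\theta,c)$ in $L^2$. Since $\partial^{-2}$ is compact and closed balls are weakly compact, (i) follows. By Lemma \ref{flat}, $\sigma(q_\pm^2)'=\pm2\Lambda\theta$ up to an error $O(|\theta|_*\|\theta'\|)$ in $L^2$. The function $\sigma^2\sin\theta-\theta$ obeys the same bound as this error, which gives (ii).
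\end{proof}

\section{Global Bifurcation}

\subsection{General considerations}
We use Rabinowitz' theorem in the following form.

\begin{theorem}\label{rab}{\bf (General bifurcation theorem)}
Let $\mathcal V$ be an open neighborhood of $0$ in a real Banach space $E$, and let $\Theta:\mathcal V\times\R\to E$ be continuous and locally compact. Assume that:
\begin{enumerate}[(i)]
\item $\Theta(\theta,c)=L(c)\theta+o(\|\theta\|_E)$ as $\theta\to0$, locally uniformly in $c$, where $L(c)$ is compact, linear and norm-continuous in $c$;
\item $I-L(c)$ is invertible for all but finitely many $c$ in each bounded interval;
\item at $c=c_0$, exactly one eigenvalue of $I-L(c)$, counted with algebraic multiplicity, vanishes, and it changes sign there.
\end{enumerate}
Then there is a connected set of solutions of $\theta=\Theta(\theta,c)$ with $\theta\ne0$ whose closure in $\mathcal V\times\R$ contains $(0,c_0)$, and either is not compact or contains a point $(0,c_*)$ with $c_*\neq c_0$.
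\end{theorem}

\begin{proof}
Take the closure in $\mathcal V\times\R$ of the solutions with $\theta\neq0$. By \cite{R} and \cite[Theorem II.3.3]{K}, it contains $(0,c_0)$, and the component $Z$ of that point is non-compact or contains a second trivial point. (The proof there uses the degree only in a small neighborhood of a compact $Z$, so it does not require $\mathcal V=E$.)

It remains to discard the trivial points of $Z$. By (i) they occur only where $I-L(c)$ is singular, so by (ii) they form a discrete closed set. The space $Z$ is locally compact; if it is not compact, we adjoin a point at infinity. Let $B$ consist of the trivial points other than $(0,c_0)$, together with the point at infinity if there is one. We now use a standard fact \cite[\S48]{Ku}, \cite{Al}: if two nonempty closed subsets of a compact connected Hausdorff space are disjoint, then some connected set misses both while its closure meets both. Apply it to $\{(0,c_0)\}$ and $B$.
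\end{proof}

\subsection{The crossing number}
Let $X_k\subset X$ be the subspace of functions of period $2\pi/k$. Then $\Theta$ maps $(\U\cap X_k)\times\R$ into $X_k$. By Theorem \ref{compact}, hypothesis (i) of Theorem \ref{rab} holds with $L(c)=\tau^{-1}\partial^{-2}(G-Q(c)\Lambda)$. This operator is diagonal:
\[
(I-L(c))\sin n\alpha=\frac{p_c(n)}{\tau n^2}\sin n\alpha,\qquad p_c(n):=\tau n^2-Q(c)n+G .
\]
So $I-L(c)$ is singular only if $Q(c)=\tau n+G/n$ for some $n$, and hypothesis (ii) follows. The set
\[
\KK=\big\{k\ge1:\ \tau k+G/k>\min Q,\quad G/(\tau k^2)\notin\{2,3,\dots\}\big\}
\]
contains all large integers. For $k\in\KK$, let $c_k$ be either root of the quadratic equation $Q(c)=\tau k+G/k$. It is a simple root, so $p_c(k)$ changes sign at $c=c_k$. The roots of $p_{c_k}$ are $k$ and $G/(\tau k)$, so $p_{c_k}(n)\ne0$ for $n=2k,3k,\dots$. Thus hypothesis (iii) holds in $X_k$ with $c_0=c_k$.

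\subsection{Large speeds}
For large $n$, the values of $Q$ at which $I-L(c)$ is singular are close to $\tau n$. We look halfway between them.

\begin{proposition}\label{wall}{\bf (Excluded speeds)}
Let $\mathcal B\subset\U\times\R$ be a set of non-trivial solutions of \eqref{eq} on which $\|\theta'\|$ and $\|j\|_{\Ho}$ are bounded. If the integer $m$ is large enough, then $\mathcal B$ contains no solution with $Q(c)=\tau(m+\frac12)$.
\end{proposition}

\begin{proof}
Suppose there is a sequence of such solutions with $m\to\infty$. Then $|c|$ is comparable to $m^{1/2}$.

\emph{Step 1: $\theta\wto0$.} Put $Y_\pm=y\circ s_\pm$. Since $f_\pm-\zeta$ is holomorphic in $w$, on the real axis we have $f_\pm'=1\mp\Lambda Y_\pm+iY_\pm'$. The formula
\[
\Lambda Y(t)=\frac1{4\pi}\,\mathrm{PV}\!\int_0^{2\pi}\frac{Y(t)-Y(\xi)}{\sin^2\frac12(t-\xi)}\,d\xi
\]
shows that $\Lambda Y\ge\frac12(\max Y-\overline Y)$ at a maximum of $Y$, and that $\Lambda Y\le-\frac12(\overline Y-\min Y)$ at a minimum. At a highest or lowest point of $S$, the corresponding values of $f_+'$ and $f_-'$ are real. Both are positive multiples of $e^{i\theta}$, and one of them is at least $1$. So both are positive, and $1/q_\pm=1\mp\Lambda Y_\pm$ there. Therefore
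\begin{align*}
q_+\ge1,\quad 1/q_-&\ge1+\tfrac12(\max y-\overline{Y_-})&&\text{at a highest point},\\
q_+\le1,\quad 1/q_-&\le1-\tfrac12(\overline{Y_-}-\min y)&&\text{at a lowest point}.
\end{align*}
By \eqref{jump}, $q_-=(b_+/b_-)q_+-j/b_-$, where $b_+/b_-\to1$ and $j/b_-\to0$ uniformly. Hence $q_-\ge1-o(1)$ at the highest point and $q_-\le1+o(1)$ at the lowest. Combining these inequalities gives $\max y-\min y\to0$.

Since $y(\alpha)/\sigma=\int_0^\alpha\sin\theta$ and $\sigma\ge1$, every weak limit point $\theta_\infty$ of the sequence has $\sin\theta_\infty\equiv0$. Being continuous and odd, $\theta_\infty$ vanishes. Thus $\theta\wto0$.

\emph{Step 2: $\|\theta'\|\le Cm^{-1/2}$.} By \eqref{jump}, Lemma \ref{flat} and the identity $b_++b_-=2c$,
\[
\|j'-2c\Lambda\theta\|\le C|c|\,|\theta|_*\|\theta'\| .
\]
As $|\theta|_*\to0$, we eventually have $|c|\,\|\theta'\|\le\|j'\|\le C$.

\emph{Step 3: $\theta=0$.} By \eqref{eq} and \eqref{split}, the sine coefficients satisfy $p_c(n)\widehat\theta(n)=-\widehat R(n)$, and here $p_c(n)=\tau n(n-m-\frac12)+G$. For every $n\ge1$ we have $n|n-m-\frac12|\ge m/2$. So for large $m$ we get $|p_c(n)|\ge\frac\tau2n|n-m-\frac12|$. Summing separately over $n\le m/2$ and $n>m/2$, we obtain
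\[
\sum_{n\ge1}\frac{n^{1/2}}{p_c(n)^2}\le C\sum_{n\ge1}\frac1{n^{3/2}(n-m-\frac12)^2}\le Cm^{-3/2}.
\]
Now $|\sin n\alpha|_*\le Cn^{1/4}$. The Cauchy-Schwarz inequality, \eqref{rem} and Step 2 give
\[
|\theta|_*\le C\sum_{n\ge1}n^{1/4}|\widehat\theta(n)|\le Cm^{-3/4}\|R\|\le Cm^{1/4}\|\theta'\|\,|\theta|_*\le Cm^{-1/4}|\theta|_* .
\]
For large $m$ this forces $\theta=0$, a contradiction.
\end{proof}

\subsection{Application of the abstract theorem}
We have checked the hypotheses of Theorem \ref{rab} with $E=X_k$ and $\mathcal V=\U\cap X_k$, and so we have the following.

\begin{theorem}\label{global}{\bf (Global bifurcation)}
For each $k\in\KK$ there is a connected set $\CC_k\subset(\U\cap X_k)\times\R$ of non-trivial solutions of \eqref{eq} whose closure in $\U\times\R$ contains $(0,c_k)$. This closure either
\begin{enumerate}[(I)]
\item is not compact, or
\item contains a point $(0,c_*)$ with $c_*\ne c_k$.
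\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{scalar}, each $\CC_k$ consists of smooth, non-trivial, symmetric traveling waves. By Lemma \ref{cont} and \eqref{jump}, it is also connected as a set of triples $(\theta,\gamma,c)\in\Ho\times\Ho\times\R$. A nonzero $\theta$ belongs to only finitely many $X_k$, so infinitely many of the sets $\CC_k$ are distinct.

Fix $k\in\KK$ and suppose that (a)--(d) all fail for $\CC_k$. We must prove (e). The failure of (a), (b) and (c) means that $\sigma$, $\|\theta'\|$ and $\|j\|_{\Ho}$ are bounded on $\CC_k$. The image of $\CC_k$ under $(\theta,c)\mapsto Q(c)$ is an interval. By Proposition \ref{wall} it omits $\tau(m+\frac12)$ for all large $m$. Hence $c$ is bounded on $\CC_k$ as well.

Any sequence in $\CC_k$ therefore has a subsequence along which $c_n\to c$, while $\theta_n\to\theta$ and $\gamma_n\to\gamma$ uniformly and weakly in $\Ho$. The bound on $\sigma$ gives $\overline{\cos\theta}>0$, and the interfaces converge in $C^1$ to the curve determined by $\theta$. Since (d) fails, this curve is simple; that is, $\theta\in\U$. By Theorem \ref{compact}(i), $\theta_n=\Theta(\theta_n,c_n)$ converges strongly in $X$.

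Thus the closure of $\CC_k$ in $\U\times\R$ is compact, and (II) holds. Interlacing a sequence in $\CC_k$ that tends to $(0,c_k)$ with one that tends to $(0,c_*)$ gives (e).
\end{proof}

\end{document}
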